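\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Classification of the maximally superintegrable\\ inverse-square 3-body systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three particles on a line, with an interaction homogeneous of degree $-2$ in their distances, have a potential $F(\psi)/r^2$ and four independent quadratic first integrals. We determine all real-analytic $F$ for which there is a fifth first integral, polynomial in the momenta of any degree. Apart from $F=0$, they are the functions such that $\psi$ is, up to a constant, a rational linear combination of terms $\arctan\sqrt{F/c_j-1}$. We give the fifth integral in closed form and find its least possible degree. Among the potentials obtained are deformations of the Calogero interaction with any number of parameters. In the quantum case we characterize the potentials with a further symmetry operator, of any order, by an identity between eigenfunctions. We express them through solutions of the Schlesinger equations and so prove their conjectured Painlev\'e property.
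\end{abstract}

\paragraph*{I. INTRODUCTION\\}

The Calogero and Wolfes systems \cite{Cal,Wol} are the best known three-body interactions on the line that are homogeneous of degree $-2$. Chanu, Degiovanni and Rastelli \cite{CDR} wrote the general interaction of this kind as a one-particle potential $F(\psi)/r^2$ in $\mathbb E_3$, and deduced that it is multiseparable and has four independent quadratic first integrals. They left open whether a fifth one exists for every $F$, and conjectured a polynomial one when $F$ is proportional to $\sin^{-2}\lambda\psi$, with $\lambda$ an integer or the inverse of an integer. The conjecture is now a theorem. More generally, the P\"oschl--Teller functions
\begin{equation}\label{PT}
F=\frac{a}{\cos^2\lambda(\psi-\psi_0)}+\frac{b}{\sin^2\lambda(\psi-\psi_0)},\qquad \lambda\in\mathbb Q\setminus\{0\},
\end{equation}
give maximally superintegrable systems, and in the plane an oscillator or a Kepler term can be added \cite{TTW,KMP,PW,CDR2,MPY}. Less is known in the opposite direction. Differential Galois theory gives a necessary condition at the critical points of $F$ \cite{MPY}. The requirement of closed orbits in a confining radial field leaves an arbitrary function undetermined, and does not decide whether the first integral is polynomial \cite{OP,GG}. The direct study of planar integrals of degree three and four \cite{TW,ELW,ELWY} produced further potentials, called exotic, which in the quantum case involve the sixth Painlev\'e transcendent. From computations up to degree five, Escobar-Ruiz, Winternitz and Yurdu\c sen \cite{EWY} proposed one exotic family for each degree, and conjectured that all quantum exotic potentials obey equations passing the Painlev\'e test (see also \cite{MW}). Recently Marquette and Parr \cite{MP} solved the equations for angular ladder operators of order at most four, and built from them Painlev\'e VI systems with symmetries of arbitrarily high order. To our knowledge, no classification valid for all degrees has been given.

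The present paper gives such a classification. Ladder functions and operators are a standard means of constructing first integrals \cite{KKM,CKN,CR,MP}, and the $\mathfrak{sl}_2$ description of the integrals of conformal mechanics is also known \cite{HLNS}. Our contribution is the solution of the classical ladder equation in every degree, and the reduction of the quantum one, in every order, to the Schlesinger equations. In Section II we show that a fifth integral always comes from a ladder function. In Section III all ladder functions are found. In Section IV we obtain the classification, the fifth integral and its least degree. Section V contains examples and the case of rational interactions. In Section VI the classification is extended to oscillator and Kepler terms. Section VII deals with the quantum systems.

\paragraph*{II. SUPERINTEGRABILITY AND LADDER FUNCTIONS\\}

Let $x^1,x^2,x^3$ be the positions of three unit masses and let $X_i=x^i-x^{i+1}$ (mod $3$). As in \cite{CDR}, we put
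$$
r\cos\psi=\frac{x^1-x^2}{\sqrt2},\qquad r\sin\psi=\frac{x^1+x^2-2x^3}{\sqrt6},\qquad z=\frac{x^1+x^2+x^3}{\sqrt3}.
$$
A potential homogeneous of degree $-2$ in the $X_i$ becomes $F(\psi)/r^2$. Writing $p$ for $p_\psi$, the Hamiltonian is
$$
H=E+\tfrac12p_z^2,\qquad E=\tfrac12p_r^2+\frac{H_1}{r^2},\qquad H_1=\tfrac12p^2+F(\psi).
$$
For any $F$, four independent first integrals are $H$, $H_1$, $H_2=\frac12p_z^2$ and $H_4=zE-\frac12rp_rp_z$.

We assume that $F$ is real and analytic on an open interval $J$, for instance the sector between two collision planes. First integrals are polynomials in the momenta whose coefficients are smooth for $r>0$, $\psi\in J$, $z\in\mathbb R$. Degree means degree in the momenta. We allow complex coefficients, since real and imaginary parts are conserved separately. Let
$$
\Lambda=p\,\partial_\psi-F'\partial_p
$$
be the Hamiltonian vector field of $H_1$.

\begin{defi}
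The system is {\bf maximally superintegrable} if it has five functionally independent polynomial first integrals. A first integral $I$ is {\bf additional} if $\Lambda I\not\equiv0$. It is {\bf planar} if it does not depend on $z$ and $p_z$.
\end{defi}

The functions $H,H_1,H_2,H_4$ are annihilated by $\Lambda$ and by the vector field of $H$. At generic points their differentials span the annihilator of these two fields. Hence a first integral is independent of them if and only if it is additional, and maximal superintegrability means that an additional integral exists.

The vector field $e$ of $E$ belongs to the triple
$$
e=p_r\partial_r+\frac{2H_1}{r^3}\partial_{p_r}+\frac1{r^2}\Lambda,\qquad f=r\partial_{p_r},\qquad h=p_r\partial_{p_r}-r\partial_r,
$$
with $[e,f]=h$, $[h,e]=2e$, $[h,f]=-2f$. These operators commute with $\Lambda$, and they raise the degree by at most $1$, $-1$ and $0$ respectively. The eigenvalues of $h$ are called weights.

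\begin{prop}\label{planar}
Every planar integral is a finite sum of planar integrals of integer weights $q\ge0$, each a homogeneous polynomial of degree $q$ in $p_r$ and $1/r$ with coefficients depending on $\psi,p$. If there is an additional integral of degree $N$, then there is a planar additional integral of degree at most $N$.
\end{prop}
\begin{proof}
Let $M$ be the $\mathfrak{sl}_2$-module of the functions of $(r,\psi,p_r,p)$, polynomial in the momenta, that are annihilated by some power of $e$. Both $e$ and $f$ are locally nilpotent on $M$. For $ev=0$ we have
\begin{equation}\label{ef}
e^jf^jv=j!\,h(h-1)\cdots(h-j+1)v .
\end{equation}
Thus $h$ is locally finite on $\ker e$, and by induction on each $\ker e^j$. It follows that $M$ is a sum of finite-dimensional modules. A planar integral is therefore a sum of highest weight vectors $I_q$, with $hI_q=qI_q$ and $f^{q+1}I_q=0$. This is the first statement.

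A first integral satisfies $p_z\partial_zI+eI=0$. By descending induction on the powers of $p_z$, it is a polynomial in $z$. Its homogeneous parts in $(z,p_z)$ are again integrals, and the part of degree $d$ has the form $\sum_{j\le d}(-z)^jp_z^{d-j}e^jG/j!$. So an additional integral of degree $N$ gives a pair $(d,G)$ with
$$
e^{d+1}G=0,\qquad \Lambda G\neq0,\qquad d+\deg G\le N .
$$
Choose such a pair with $d$ minimal. Then $K=e^dG$ is a planar integral of degree at most $N$. Suppose that $\Lambda K=0$, so that $d>0$. The weight components $K_q$ are obtained from $K$ by applying polynomials in $h$, and $q\ge d$ because $K\in e^dM$. By (\ref{ef}), the function
$$
\tilde G=G-\sum_q\frac{(q-d)!}{d!\,q!}\,f^dK_q
$$
satisfies $e^d\tilde G=0$. Moreover $\Lambda\tilde G=\Lambda G$ and $\deg\tilde G\le\deg G$, which contradicts the choice of $d$. Hence $K$ is additional.
\end{proof}

We now adjoin a symbol $\ell$ with $\ell^2=2H_1=p^2+2F$ and $\Lambda\ell=0$. A polynomial in $p$ and $\ell$ with coefficients smooth in $\psi$ has a unique expression $B=\alpha+p\beta$, where $\alpha,\beta$ are polynomials in $\ell$. It also has a unique expression $B_0+\ell B_1$, where $B_0,B_1$ are polynomials in $p$.

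\begin{defi}
$B$ is a {\bf ladder function} of index $\mu\in\mathbb Z$ if $\Lambda B=i\mu\ell B$.
\end{defi}

The change $\ell\mapsto-\ell$ reverses the index. Let $w_\pm=p_r\pm i\ell/r$, so that $w_+w_-=2E$.

\begin{prop}\label{expand}
If $B$ is a ladder function of index $\mu\ge0$, then $e(w_+^\mu B)=0$. Conversely, a planar integral $I$ of weight $q$ satisfies
\begin{equation}\label{exp}
\ell^{2q}I=\sum_{a+b=q}w_+^aw_-^bB_{ab},
\end{equation}
where $B_{ab}$ is a ladder function of index $a-b$.
\end{prop}
\begin{proof}
Since $ew_\pm=\mp i\ell w_\pm/r^2$, we have
$$
e(w_+^aw_-^bB)=r^{-2}w_+^aw_-^b\left(\Lambda B-i(a-b)\ell B\right).
$$
This gives the first statement. For the second, substitute $p_r=(w_++w_-)/2$ and $1/r=(w_+-w_-)/(2i\ell)$ in $I$, and use the independence of the monomials $w_+^aw_-^b$.
\end{proof}

\paragraph*{III. A FAMILY OF ALGEBRAIC POTENTIALS\\}

\begin{defi}
A nonconstant $F$ is {\bf admissible} if, on some subinterval of $J$,
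\begin{equation}\label{adm}
\sum_{j=1}^kn_j\arctan t_j=m\psi+\mathrm{const},\qquad t_j^2=\frac F{c_j}-1 .
\end{equation}
Here $c_1,\dots,c_k$ are distinct nonzero complex numbers, the $t_j$ are analytic determinations of the square roots, and $m,n_1,\dots,n_k$ are positive integers with greatest common divisor $1$. We put $n=n_1+\dots+n_k$.
\end{defi}

Negative coefficients are accounted for by the signs of the $t_j$. With $\theta_j=\arctan t_j$, the condition says that $F=c_j/\cos^2\theta_j$ for every $j$ and that $\sum n_j\theta_j-m\psi$ is constant. Taking tangents shows that $F$ is algebraic in $\tan\psi$, so the potential is algebraic in the $X_i$. The derivative of (\ref{adm}) is
\begin{equation}\label{ode}
\frac{F'}{2F}\sum_{j=1}^k\frac{n_j}{t_j}=m .
\end{equation}
We shall repeatedly use the following fact.
\begin{itemize}
\item[(L)] If $F$ is nonconstant, the function $1$ and the functions $(F-c)^{-1/2}$, for distinct $c\in\mathbb C$, are linearly independent.
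\end{itemize}
To see it, take $F$ as the variable and continue a linear relation towards one of the points $c$, where only one of the functions is unbounded.

\begin{prop}\label{suff}
Let $F$ be admissible. Then the $t_j$ are analytic on the whole of $J$, the data $m,n_j,c_j,t_j$ are determined by $F$, and $t_j$ is real whenever $c_j$ is real. The function
\begin{equation}\label{A}
A=F^{-n/2}\prod_{j=1}^k(p+i\ell t_j)^{n_j}
\end{equation}
is a ladder function of index $m$, with coefficients analytic on $J$.
\end{prop}
\begin{proof}
Extend $F$ holomorphically to a connected neighbourhood of $J$. Continuation along a closed path can only change the signs of the $t_j$, and it preserves $\sum n_j/t_j=2mF/F'$. By (L) no sign changes. The $t_j$ are therefore single-valued, and hence holomorphic. Uniqueness of the data also follows from (\ref{ode}) and (L). Since $F$ is real, uniqueness implies that the set of the triples $(c_j,t_j,n_j)$ is invariant under conjugation.

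From $F=c_j(1+t_j^2)$ and $p^2=\ell^2-2F$ we get
\begin{align}
\Lambda(p+i\ell t_j)&=-F'+i\ell p\,t_j'=\frac{F'}{2F}\Big(p+\frac{i\ell}{t_j}\Big)(p+i\ell t_j),\label{factor}\\
(p+i\ell t_j)(p-i\ell t_j)&=F\,(\ell^2/c_j-2).\label{norm}
\end{align}
Equations (\ref{factor}) and (\ref{ode}) give $\Lambda A=im\ell A$.

It remains to consider a zero of $F$. Near it $t_j=\pm i+O(F)$, so no $t_j$ is real and the factors of (\ref{A}) occur in pairs
$$
(p+i\ell t)(p+i\ell\bar t)=\ell^2(1-|t|^2)+2i\ell p\,\mathrm{Re}\,t-2F .
$$
Each pair is divisible by $F$, so $A$ is analytic there too.
\end{proof}

The next proposition is the main step. For fixed $\psi$, the relation $\ell^2-p^2=2F$ defines a rational curve, and we factorize a ladder function on it.

\begin{prop}\label{nec}
Let $F\not\equiv0$ and let $B\neq0$ be a ladder function of index $\mu$. If $\mu>0$, then $F$ is admissible, $m$ divides $\mu$, and $B=g(\ell)A^{\mu/m}$ for a polynomial $g$ with constant coefficients. If $\mu=0$ and $F$ is nonconstant, then $B=g(\ell)$.
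\end{prop}
\begin{proof}
Write $B=\alpha+p\beta$. If $F$ is a nonzero constant, then
$$
(\ell^2-2F)^j\,\partial_\psi^{2j}B=(-\mu^2\ell^2)^jB\qquad\mbox{for all }j .
$$
For $\mu\neq0$ every power of $\ell^2-2F$ would divide $\alpha$ and $\beta$, which is impossible. We may therefore assume that $F$ is nonconstant.

The function $\alpha-p\beta$ has index $-\mu$. Hence $\mathcal N=\alpha^2-(\ell^2-2F)\beta^2$ is annihilated by $\Lambda$, and is a polynomial in $\ell$ with constant coefficients. It is not zero, because $\ell^2-2F$ is not a square where $F\ne0$. In particular, a ladder function vanishing on a subinterval vanishes on $J$, so it suffices to prove the statement on one subinterval. We start from one where $F\ne0$, $F'\neq0$, and $2F\neq\lambda^2$ for all roots $\lambda$ of $\mathcal N$.

Put $\xi=\ell+p$, so that $\ell-p=2F/\xi$. For each $\psi$, $B$ is a Laurent polynomial in $\xi$ whose zeros lie over roots of $\mathcal N$. Thus
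\begin{equation}\label{laurent}
B=\gamma(\psi)\,\xi^s\prod_\nu(\xi-\xi_\nu),\qquad \xi_\nu=\lambda_\nu+\eta_\nu,\quad \eta_\nu^2=\lambda_\nu^2-2F,\quad \mathcal N(\lambda_\nu)=0 .
\end{equation}
There are finitely many possible choices of the integer $s$, of the list $(\lambda_\nu)$ and of the branches $\eta_\nu$, and each choice is valid on a closed set. So one choice is valid on a smaller interval, where $\gamma$ is smooth and nonzero. We have $\Lambda\xi=-F'$ and
$$
\Lambda(\xi-\xi_\nu)=\frac{F'}{\eta_\nu}(p-\eta_\nu),\qquad 2(p-\eta_\nu)=(\xi-\xi_\nu)\Big(1+\frac{\ell-p}{\xi_\nu}\Big).
$$
The ladder equation therefore reads
$$
i\mu\ell=p\frac{\gamma'}{\gamma}-s\frac{F'}{2F}(\ell-p)+\frac{F'}2\sum_\nu\frac1{\eta_\nu}\Big(1+\frac{\ell-p}{\xi_\nu}\Big).
$$
The functions $1,\ell,p$ are linearly independent on the curve, so $\sum_\nu1/\eta_\nu=0$. By (L), the factors of (\ref{laurent}) can be grouped in pairs with opposite $\eta_\nu$. In a pair, the two numbers $\lambda_\nu$ are equal or opposite. If they are equal, the product of the pair is $2\xi(\ell-\lambda_\nu)$. If they are opposite and nonzero, it is
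$$
\xi^2-\xi_\nu^2=\frac{\lambda_\nu\xi_\nu}{F}\,\xi\,(p+i\ell t),\qquad t=\frac{i\eta_\nu}{\lambda_\nu},\qquad t^2=\frac{2F}{\lambda_\nu^2}-1 .
$$
Factors with opposite $t$ are combined by means of (\ref{norm}). With a new $\gamma$ and a new integer $s$, we arrive at
$$
B=g(\ell)\,\gamma(\psi)\,\xi^s\prod_{j=1}^k\big(F^{-1/2}(p+i\ell t_j)\big)^{\tilde n_j},\qquad t_j^2=\frac F{c_j}-1,
$$
where $k\ge0$, the $c_j$ are distinct and nonzero, and the $\tilde n_j$ are positive integers. By (\ref{factor}), the coefficients of $\ell$ and $p$ in the ladder equation now give
$$
\mu=\frac{F'}{2F}\Big(is+\sum_j\frac{\tilde n_j}{t_j}\Big),\qquad \frac{\gamma'}\gamma=-s\frac{F'}{2F}.
$$
Subtracting from the first equation its conjugate and using (L), we find $s=0$. Then $\gamma$ is constant. If $\mu=0$, (L) gives $k=0$. If $\mu>0$, then $k\geq1$, and division by the greatest common divisor of $\mu$ and the $\tilde n_j$ gives (\ref{ode}) and the stated form of $B$.
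\end{proof}

\paragraph*{IV. THREE-BODY SYSTEMS WITH FIVE FIRST INTEGRALS\\}

Let $F$ be admissible. By Propositions \ref{expand} and \ref{suff}, two planar integrals $I_\pm$ are defined by
\begin{equation}\label{I}
I_++i\ell I_-=\Big(p_r+\frac{i\ell}r\Big)^mF^{-n/2}\prod_{j=1}^k(p+i\ell t_j)^{n_j},
\end{equation}
where $\ell^2$ is replaced by $2H_1$ after expansion. The ladder equation and (\ref{norm}) give $\Lambda I_-=mI_+$, $\Lambda I_+=-2mH_1I_-$ and
\begin{equation}\label{rel}
I_+^2+2H_1I_-^2=2^{m+n}E^m\prod_j(H_1/c_j-1)^{n_j}.
\end{equation}
On the set $H_1=0$, that is for the possibly complex values $p=\pm\sqrt{-2F}$, we have
\begin{equation}\label{zero}
E=\frac{p_r^2}2,\qquad I_+=p_r^mp^nF^{-n/2},\qquad I_-=I_+\Big(\frac m{rp_r}+\frac1p\sum_jn_jt_j\Big).
\end{equation}
If $m$ and $n$ are both even, then $I_+=\varepsilon E^{m/2}$ on this set, with $\varepsilon=2^{m/2}(-2)^{n/2}$. In that case
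$$
I_0=\frac{I_+-\varepsilon E^{m/2}}{2H_1}
$$
is again a polynomial first integral, and $\Lambda I_0=-mI_-$. We set
$$
(Y,Z,N)=\begin{cases}(I_0,\ I_-,\ m+n-2)&\mbox{if $m$ and $n$ are both even},\\ (I_-,\ I_+,\ m+n-1)&\mbox{otherwise}.\end{cases}
$$

\begin{teo}\label{main}
Let $F\not\equiv0$. The three-body system with potential $F(\psi)/r^2$ is maximally superintegrable if and only if $F$ is admissible. In this case:
\begin{itemize}
\item[(a)] the planar integrals are exactly the functions
\begin{equation}\label{PQ}
P(E,H_1,Y)+Z\,Q(E,H_1,Y),
\end{equation}
where $P$ and $Q$ are polynomials with constant coefficients;
\item[(b)] $Y$ is an additional integral of degree $N$, and no additional integral, planar or not, has lower degree.
\end{itemize}
\end{teo}
\begin{proof}
Suppose that an additional integral exists. By Proposition \ref{planar} there is a planar one of definite weight. Some $B_{ab}$ with $a\neq b$ in (\ref{exp}) is then nonzero, and $F$ is admissible by Proposition \ref{nec}. The converse is contained in (b).

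(a) By (\ref{rel}), $Z^2$ is a polynomial in $E,H_1,Y$. When $m$ and $n$ are both even, this is seen by substituting $I_+=\varepsilon E^{m/2}+2H_1Y$ and dividing by $2H_1$, which also gives
\begin{equation}\label{rel0}
Z^2=-2\varepsilon E^{m/2}Y+\mathrm{const}\cdot E^m\qquad\mbox{on }H_1=0 .
\end{equation}
So the functions (\ref{PQ}) form an algebra, which contains $I_\pm$. By Proposition \ref{nec}, each term of (\ref{exp}) has the form $g(\ell)E^j(I_+\pm i\ell I_-)^\nu$. Taking the part even in $\ell$, we see that for any planar integral $I$ some product $H_1^sI$ has the form (\ref{PQ}). To remove the factors $H_1$ one at a time, it suffices to show that if (\ref{PQ}) vanishes on $H_1=0$, then $P(E,0,y)$ and $Q(E,0,y)$ are the zero polynomial.

In (\ref{zero}), fix $\psi$ with $F\ne0$, fix $p_r\neq0$, and let $r$ vary. Then $E$ and $I_+\ne0$ stay fixed, while $I_-$ takes infinitely many values. If $m$ or $n$ is odd, we obtain $P(E,0,y)+I_+Q(E,0,y)=0$ for all $y$. Reversing $p_r$ (for $m$ odd) or $p$ (for $n$ odd) changes the sign of $I_+$ and preserves $E$, so both terms vanish. If $m$ and $n$ are even, (\ref{rel0}) expresses $Y$ as a nonconstant even polynomial in $Z=I_-$. Then $P$ and $ZQ$ are the even and odd parts of a polynomial in $Z$ with infinitely many zeros, and again both vanish. Since $E>0$ is arbitrary, (a) follows.

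(b) The terms of highest degree in (\ref{I}) are found by replacing $\ell^2$ with $p^2$. By (\ref{ode}), the logarithmic derivative of $F^{-n/2}\prod(1\pm it_j)^{n_j}$ is $\pm im$, so this function is a nonzero multiple of $e^{\pm im\psi}$. Define the modulus $\varrho$ and the direction $\Phi$ of the planar momentum by $\varrho\, e^{\pm i\Phi}=(p_r\pm ip/r)e^{\pm i\psi}$. For some constants $\kappa\neq0$ and $\Phi_0$, the leading terms are $\varrho^2/2$ for $E$, $p^2/2$ for $H_1$, and
\begin{equation}\label{lead}
\begin{aligned}
I_+&:\ \kappa\,p^n\varrho^m\cos m(\Phi-\Phi_0),\\
I_-&:\ \kappa\,p^{n-1}\varrho^m\sin m(\Phi-\Phi_0),\\
I_0&:\ \kappa\,p^{n-2}\varrho^m\cos m(\Phi-\Phi_0).
\end{aligned}
\end{equation}
Thus $\deg Y=N$, $\deg Z=N+1$ and $\Lambda Y=\pm mZ\neq0$. The variables $p,\varrho,\Phi$ are independent. The functions $\sin^jx$ and $\cos x\sin^jx$ ($j\geq0$) are linearly independent, and the same holds with sine and cosine exchanged. Hence the monomials $E^aH_1^bY^j$ and $E^aH_1^bY^jZ$ have linearly independent leading terms, and the degree of (\ref{PQ}) is the greatest degree of its monomials. An additional planar integral contains $Y$ or $Z$, so its degree is at least $N$. Proposition \ref{planar} extends this bound to all additional integrals.
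\end{proof}

\begin{rmk}\label{regular}
No potential $F\not\equiv0$ that is analytic on the whole circle is maximally superintegrable. Indeed, at a maximum of $|F|$, equation (\ref{ode}) forces $F=c_j$ for some $j$. Then $t_j$ is real, so $|F|\ge|c_j|$ everywhere and $F$ would be constant.
\end{rmk}

\paragraph*{V. EXAMPLES\\}

Any positive integers $m,n_j$ without common divisor and any distinct $c_j>0$ define an admissible function, by local inversion of (\ref{adm}) in the region $F>\max c_j$. For a given least degree $N$ there are finitely many families. The first ones are
$$
\begin{array}{c|l}
N&(m,n)\\ \hline
1&(1,1)\\
2&(2,1),\ (1,2),\ (2,2)\\
3&(3,1),\ (1,3)\\
4&(4,1),\ (3,2),\ (4,2),\ (2,3),\ (1,4),\ (2,4).
\end{array}
$$
The largest families of degree $N$ depend on $N$ constants $c_j$, besides a rotation. For $k=1$ we get $F=c/\cos^2\frac mn(\psi-\psi_0)$ and $N=m+n-1$. This covers the potentials of the conjecture in \cite{CDR}, with the Calogero and Wolfes systems at $(m,n)=(3,1)$. The exotic family proposed in \cite{EWY} has an integral with leading term $p^2\varrho^j\cos j\Phi$. By (\ref{lead}) this requires $n\le4$, so all potentials with $n\ge5$ lie outside that family.

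We now deform the Calogero potential, which is a multiple of
$$
\sum_i\frac1{X_i^{2}}=\frac 9{2r^2\cos^23\psi}.
$$
The ordering $x^1>x^3>x^2$ is the sector $|\psi|<\pi/6$. Let $c>0$, and let $\rho_1,\dots,\rho_s$ be nonzero real numbers with distinct absolute values and $\sum|\rho_j|<1$. Put
\begin{equation}\label{def}
V=\frac c{r^2\cos^2\theta},\qquad 3\psi=\theta+\sum_{j=1}^s\arcsin(\rho_j\cos\theta),\qquad|\theta|<\frac\pi2 .
\end{equation}
The derivative of $3\psi$ with respect to $\theta$ is at least $1-\sum|\rho_j|$, and $3\psi\to\pm\pi/2$ at the endpoints. So $V$ is positive and analytic on the whole sector. The angles $\theta_j=\arcsin(\rho_j\cos\theta)-\pi/2$ satisfy $F=c\rho_j^2/\cos^2\theta_j$. Therefore $F$ is admissible with $m=3$ and $n=s+1$, and the least degree of a fifth integral is exactly $s+3$. As $\psi\to\pm\pi/6$,
$$
F\sim\frac{c\,(1\mp\sum_j\rho_j)^2}{\cos^23\psi}.
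$$
If $\sum\rho_j=0$, the leading singularities at the two-body collisions are those of the Calogero system. By permuting the particles, $V$ and its integrals extend to all configurations without collisions. They are then globally defined in the sense of \cite{CDR}.

The implicit form of such potentials reflects their branching in the complex plane.

\begin{teo}\label{mero}
Let $F$ extend to a meromorphic function on $\mathbb C$. Then the system is maximally superintegrable if and only if $F$ has the form (\ref{PT}). In particular, the maximally superintegrable potentials that are rational in the $X_i$ are those given by (\ref{PT}) with integer $\lambda$.
\end{teo}
\begin{proof}
Sufficiency is known \cite{KMP,MPY}. Let $F$ be admissible and meromorphic. As in Proposition \ref{suff}, the $t_j$ are single-valued, and hence meromorphic on $\mathbb C$. They define a nonconstant holomorphic map from $\mathbb C$ to the compact Riemann surface $\Sigma$ of the field $\mathbb C(F,t_1,\dots,t_k)$. This surface covers the $F$-sphere $2^k$ times, with ramification index two over $c_1,\dots,c_k,\infty$. Its genus is therefore $1+2^{k-2}(k-3)$.

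By (\ref{ode}), the form $(\sum n_j/t_j)\,dF/F$ pulls back to $2m\,d\psi$, so the map omits its poles. Its residues at the $2^k$ points over $F=0$ are $i\sum\pm n_j$, and at least two of them are nonzero. By Picard's theorem, $\Sigma$ has genus zero and there are no further poles. Hence either $k=1$, which gives (\ref{PT}) with $b=0$, or $k=2$ and $n_1=n_2$.

In the second case $\varphi=\theta_1+\theta_2=m(\psi-\psi_0)/n_1$, where $\psi_0$ is real because the data are invariant under conjugation. The identity
$$
\sin^2\varphi=\cos^2\theta_1+\cos^2\theta_2-2\cos\theta_1\cos\theta_2\cos\varphi
$$
gives $F\sin^2\varphi=c_1+c_2\mp2\sqrt{c_1c_2}\cos\varphi$. This is (\ref{PT}) with $2\lambda=m/n_1$.

If the potential is rational in the $X_i$, then $F$ is rational in $\tan\psi$ and has period $\pi$. For $a\neq b$ this makes $\lambda$ an integer. For $a=b\ne0$ it makes $2\lambda$ an integer, and then $F=4a/\sin^22\lambda(\psi-\psi_0)$.
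\end{proof}

\begin{rmk}
The poles of (\ref{PT}) are equally spaced, with equal or alternating coefficients. Hence the potential $\sum k_i/X_i^2$ is maximally superintegrable exactly when $k_1=k_2=k_3$ or at most one $k_i$ is nonzero. The same holds for the Wolfes potential $\sum k_i/(X_i-X_{i+1})^2$. By Remark \ref{regular}, the potential $\sum k_i/(X_i^2+X_{i+1}^2)$ introduced in \cite{CDR} is not maximally superintegrable unless it vanishes.
\end{rmk}

\paragraph*{VI. OSCILLATOR AND KEPLER TERMS\\}

The relative motion can be confined by adding to $E$ a term $W=br^2$ or $W=a/r$. Together with $W=0$, these are the radial terms considered in \cite{EWY}. They do not change the classification.

\begin{prop}\label{radial}
The planar Hamiltonian $E+W$ has a polynomial first integral $I$ with $\Lambda I\neq0$ if and only if $F$ is zero or admissible.
\end{prop}
\begin{proof}
For $F=0$ we have the isotropic oscillator and the Kepler problem. Let $F$ be admissible. Along the respective motions, the logarithmic derivatives of $w_+^2+2br^2$ and of $i\ell w_+-a$ are $-2i\ell/r^2$ and $-i\ell/r^2$, while that of $A$ is $im\ell/r^2$. Hence
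$$
(w_+^2+2br^2)^mA^2,\qquad (i\ell w_+-a)^mA
$$
are conserved. Their parts even and odd in $\ell$ give polynomial integrals, not both annihilated by $\Lambda$.

Conversely, let $(e-W'\partial_{p_r})I=0$ and $\Lambda I\ne0$. This equation expresses the $r$-derivative of the coefficient of each power of $p_r$ through the higher coefficients. So $I$ is a polynomial in $p_r$, $r^{\pm1}$ and $\log r$, and is a finite sum of generalized eigenvectors of $h$. The operator $e$ has weight $2$, while $W'\partial_{p_r}$ has weight $-2$ or $1$. Thus the component $I_q$ of greatest weight is a planar integral of $E$, and $q\geq0$ by Proposition \ref{planar}. If $\Lambda I_q=0$, then (\ref{exp}) gives $I_q=CE^{q/2}$, with $q$ even, $C$ a polynomial in $p$ depending on $\psi$, and $\Lambda C=0$. Subtracting $C(E+W)^{q/2}$ from $I$ lowers $q$ and preserves $\Lambda I$. After finitely many steps we have $\Lambda I_q\neq0$, and Theorem \ref{main} applies.
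\end{proof}

\paragraph*{VII. QUANTIZATION\\}

We take $\hbar=1$, write $u=2F$, and put
$$
\hat L=-\partial_\psi^2+u,\qquad \hat E=\frac12\Big(-\partial_r^2-\frac1r\partial_r+\frac{\hat L}{r^2}\Big),\qquad \hat H=\hat E-\frac12\partial_z^2 .
$$
Let $\mathcal S_\ell$ be the two-dimensional space of the solutions of $\hat L\phi=\ell^2\phi$ on $J$. No boundary conditions are imposed.

\begin{defi}
An {\bf additional symmetry} is a differential operator with smooth coefficients that commutes with $\hat H$ but not with $\hat L$. A {\bf ladder operator} of index $m$, a positive integer, is a nonzero operator $\alpha+\beta\partial_\psi$, polynomial in $\ell$ with coefficients smooth in $\psi$, that maps $\mathcal S_\ell$ into $\mathcal S_{\ell+m}$ for every $\ell\in\mathbb C$.
\end{defi}

\begin{teo}\label{quantum}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\hat H$ has an additional symmetry.
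\item[(b)] $\hat L$ has a ladder operator.
\item[(c)] There are a positive integer $m$, a real number $\psi_0$, and finitely many $a_j\in\mathbb C$, $\phi_j\in\mathcal S_{a_j}$, $\tilde\phi_j\in\mathcal S_{a_j+m}$ such that
\begin{equation}\label{neumann}
\sum_j\phi_j\tilde\phi_j=\sin m(\psi-\psi_0).
\end{equation}
\end{itemize}
\end{teo}
\begin{proof}
(a)$\Rightarrow$(b). The maps $e=\ad\hat E$, $f=\ad(r^2/2)$ and $h=-\ad(r\partial_r)$ form an $\mathfrak{sl}_2$ triple commuting with $\ad\hat L$, and $f$ is locally nilpotent. By descending induction on the powers of $\partial_z$, a symmetry is polynomial in $z$. On symmetries $e$ coincides with $\frac12\ad\partial_z^2$, which lowers the degree in $z$. So the coefficient of each $z^a\partial_z^b$ is annihilated by a power of $e$. As in Proposition \ref{planar}, it lies in a finite-dimensional module. One of these coefficients does not commute with $\hat L$, and so the same is true of some highest weight vector $\hat Y$. Choose $\hat Y$ with least weight $m\ge0$. Then
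$$
\hat Y=r^{-m}Q(r\partial_r),
$$
where $Q(s)$ is a polynomial whose coefficients are differential operators in $\psi$. If $m=0$, then $f\hat Y=0$ makes $Q$ independent of $s$, and $e\hat Y=0$ gives $[\hat L,\hat Y]=0$. Hence $m\ge1$.

Divide on the right: $Q(s)=Q_1(s)(\hat L-s^2)+\alpha+\beta\partial_\psi$. If the remainder were zero, we would have $\hat Y=\hat Y_1\hat E$, with $\hat Y_1$ an additional symmetry of weight $m-2$. So it is not zero. Now $2\hat E(r^s\phi)=r^{s-2}(\hat L-s^2)\phi$. For $\phi\in\mathcal S_s$, the operator $\hat E$ therefore annihilates $r^s\phi$, and hence also $\hat Y(r^s\phi)=r^{s-m}(\alpha\phi+\beta\phi')$. Thus $\alpha\phi+\beta\phi'\in\mathcal S_{s-m}$. Setting $s=-\ell$ gives (b).

(b)$\Rightarrow$(a). This is the recurrence construction of \cite{KKM,MP}. Put
$$
\hat Y(\ell)=\Big(\partial_r-\frac{\ell+m-1}r\Big)\cdots\Big(\partial_r-\frac\ell r\Big)(\alpha+\beta\partial_\psi)=\hat Y_0(\ell^2)+\ell\,\hat Y_1(\ell^2).
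$$
The factor $\partial_r-\ell/r$ intertwines the radial operators with parameters $\ell$ and $\ell+1$. So $\hat Y(\pm\ell)$ commute with $\hat E$ on the products $g(r)\phi$ with $\phi\in\mathcal S_\ell$. Replace $\ell^2$ in $\hat Y_0,\hat Y_1$ by $\hat L$, placed on the right. The resulting differential operators commute with $\hat E$ on these products for every $\ell\ne0$, and hence identically. They cannot both commute with $\hat L$, because $\hat Y(\ell)$ changes its eigenvalue.

(b)$\Rightarrow$(c). Since $u$ is real, we may assume that $\alpha,\beta$ have real coefficients. The vector $\Psi=(\phi,\phi'-i\ell\phi)^T$ identifies $\mathcal S_\ell$ with the solutions of
$$
\Psi'=U(\ell)\Psi,\qquad U(\ell)=\begin{pmatrix}i\ell&1\\u&-i\ell\end{pmatrix}=i\ell\sigma_3+U(0).
$$
The ladder operator becomes a matrix $\mathcal A(\ell,\psi)$, polynomial in $\ell$, with $\mathcal A_{12}=\beta$ and
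\begin{equation}\label{lax}
\mathcal A'=U(\ell+m)\mathcal A-\mathcal AU(\ell).
\end{equation}
Write $\mathcal A=T\ell^d+T_1\ell^{d-1}+\cdots$ with $T\ne0$. The terms in $\ell^{d+1}$ show that $T=\diag(\tau_1,\tau_2)$. The terms in $\ell^d$ give
\begin{equation}\label{top}
\begin{gathered}
\tau_1'=im\tau_1,\qquad\tau_2'=-im\tau_2,\\
2i(T_1)_{12}=\tau_1-\tau_2,\qquad 2i(T_1)_{21}=u(\tau_1-\tau_2).
\end{gathered}
\end{equation}
So $d\geq 1$, and the leading coefficient of $\beta$ is $(\tau_1-\tau_2)/(2i)$. This is a real nonzero combination of $e^{\pm im\psi}$, and after a rescaling it equals $\sin m(\psi-\psi_0)$. Then $\tau_1=1/\tau_2=e^{im(\psi-\psi_0)}$.

Choose any distinct numbers $a_1,\dots,a_d$ and expand
$$
\frac{\mathcal A}{\prod_j(\ell-a_j)}=T+\sum_{j=1}^d\frac{R_j}{\ell-a_j}.
$$
The matrices $\sum R_j$ and $T_1$ have the same off-diagonal entries, and $R_j$ satisfies (\ref{lax}) with $\ell=a_j$. Let $D_j$ be the inverse of a unimodular fundamental matrix for $U(a_j)$. Then
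\begin{equation}\label{CD}
R_j=C_jD_j,\qquad C_j'=U(a_j+m)C_j,\qquad D_j'=-D_jU(a_j).
\end{equation}
The first row of $C_j$ has entries in $\mathcal S_{a_j+m}$, and the second column of $D_j$ has entries in $\mathcal S_{a_j}$. So the equation for $(T_1)_{12}$ in (\ref{top}) is an identity (\ref{neumann}) with $2d$ terms.

(c)$\Rightarrow$(b). For fixed $\ell$, put $\delta=m(2\ell+m)$ and $y=(2\ell+m)^2$. The operator $\alpha+\beta\partial_\psi$ maps $\mathcal S_\ell$ into $\mathcal S_{\ell+m}$ if and only if
$$
2\alpha'+\beta''+\delta\beta=0,\qquad \alpha''+\delta\alpha+2(u-\ell^2)\beta'+u'\beta=0 .
$$
These equations imply, and for $\delta\ne0$ are equivalent to,
\begin{gather}
2\delta\alpha=\beta'''+(\delta+4\ell^2-4u)\beta'-2u'\beta,\label{alpha}\\
\beta''''+(m^2-4u)\beta''-6u'\beta'-2u''\beta+y(\beta''+m^2\beta)=0.\label{beta}
\end{gather}
The map $\phi\mapsto(\phi_j\phi'-\phi_j'\phi)\tilde\phi_j$ sends $\mathcal S_{a_j}$ into $\mathcal S_{a_j+m}$, because the Wronskian is constant. So $\beta_j=\phi_j\tilde\phi_j$ solves (\ref{beta}) for $y=y_j=(2a_j+m)^2$. Take
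$$
\beta=\sum_j\beta_j\prod_{\nu\neq j}(y-y_\nu).
$$
The left-hand side of (\ref{beta}) becomes $\prod_\nu(y-y_\nu)\,(\partial_\psi^2+m^2)\sum_j\beta_j$, which vanishes by (\ref{neumann}). With $\alpha$ given by (\ref{alpha}), the operator $\delta\alpha+\delta\beta\,\partial_\psi$ is polynomial in $\ell$. The leading coefficient of $\delta\beta$ is a nonzero multiple of $\sin m(\psi-\psi_0)$, so this is a ladder operator.
\end{proof}

\begin{rmk}\label{cauchy}
Condition (c) is a nonautonomous analogue of the identity between squared eigenfunctions that relates finite-gap potentials to the Neumann system \cite{Mos}. Differentiating (\ref{neumann}) twice gives
$$
u=\frac{\sum_j\big[a_j(a_j+m)\phi_j\tilde\phi_j-\phi_j'\tilde\phi_j'\big]}{\sin m(\psi-\psi_0)} .
$$
With this $u$, the equations $\phi_j''=(u-a_j^2)\phi_j$ and $\tilde\phi_j''=(u-(a_j+m)^2)\tilde\phi_j$ form a closed nonlinear system. Along its solutions, the difference $\Delta$ of the two sides of (\ref{neumann}) satisfies $\Delta''=(2u-m^2)\Delta$. The potentials with an additional symmetry are therefore, locally, exactly the real functions $u$ obtained from Cauchy data with $\Delta=\Delta'=0$.
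\end{rmk}

We recall that the Schlesinger equations for square matrices $S_0,S_1,S_2$, depending on distinct points $\tau_0,\tau_1,\tau_2\in\mathbb C$, are
\begin{equation}\label{schl}
dS_k=\sum_{j\neq k}[S_j,S_k]\,d\log(\tau_k-\tau_j).
\end{equation}
By a theorem of Malgrange \cite{Mal} (see also Miwa \cite{Miw}), for arbitrary initial matrices they have a unique local holomorphic solution, and this solution extends meromorphically to the universal covering of the space of triples of distinct points. The passage from (\ref{lax}) to (\ref{schl}) below is modelled on Harnad's duality \cite{Har}. The link between ladder operators and Painlev\'e equations goes back to the dressing chains of \cite{VS,Adl}.

\begin{teo}\label{painleve}
Let $u$, real or complex, satisfy condition (c). On each interval where $\sin m(\psi-\psi_0)\neq0$,
\begin{equation}\label{trace}
u=\frac{m^2\tr(S_1S_2)}{\sin^2m(\psi-\psi_0)},
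\end{equation}
where $(S_0,S_1,S_2)$ is a solution of (\ref{schl}) evaluated at $\tau_0=0$, $\tau_{1,2}=e^{\pm im(\psi-\psi_0)}$, and $S_1,S_2$ have rank at most one. Consequently $u$ extends meromorphically to the universal covering of $\mathbb C\setminus(\psi_0+\frac\pi m\mathbb Z)$.
\end{teo}
\begin{proof}
The step (c)$\Rightarrow$(b) does not use reality. The step (b)$\Rightarrow$(c) uses it only to make the leading coefficient of $\beta$ a multiple of $\sin m(\psi-\psi_0)$, which now holds by construction. So we have (\ref{top}) and (\ref{CD}), with $\tau_{1,2}$ as stated.

Let $v_1,v_2$ be the rows of the $2\times2d$ matrix $(C_1\cdots C_d)$. Let $b_1,b_2$ be the columns of the $2d\times2$ matrix obtained by stacking the $D_j$, and let $\Theta=\diag(a_1,a_1,\dots,a_d,a_d)$. Equations (\ref{CD}) and (\ref{top}) become
\begin{align*}
v_1'&=iv_1(\Theta+m)+v_2,& v_2'&=-iv_2(\Theta+m)+uv_1,\\
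b_1'&=-i\Theta b_1-ub_2,& b_2'&=i\Theta b_2-b_1,\\
v_1b_2&=\frac{\tau_1-\tau_2}{2i},& v_2b_1&=u\,\frac{\tau_1-\tau_2}{2i}.
\end{align*}
Define
$$
S_1=-\frac{b_1v_1}{m\tau_1},\qquad S_2=-\frac{b_2v_2}{m\tau_2},\qquad S_0=-\frac\Theta m-S_1-S_2 .
$$
Since $\tau_1\tau_2=1$, we have $m^2\tr(S_1S_2)=(v_1b_2)(v_2b_1)$, which is (\ref{trace}). We also have
$$
m^2[S_1,S_2]=\frac{\tau_1-\tau_2}{2i}\,(b_1v_2-u\,b_2v_1).
$$
Differentiation then gives
$$
S_1'=-i[\Theta,S_1]-\frac{2im\tau_2}{\tau_1-\tau_2}[S_1,S_2],\qquad
S_2'=i[\Theta,S_2]+\frac{2im\tau_1}{\tau_1-\tau_2}[S_1,S_2].
$$
The logarithmic derivatives of $\tau_1$, $\tau_2$ and $\tau_1-\tau_2$ are $im$, $-im$ and $im(\tau_1+\tau_2)/(\tau_1-\tau_2)$. So these are the equations (\ref{schl}) for $k=1,2$ along the curve $\psi\mapsto(0,\tau_1,\tau_2)$. The equation for $k=0$ follows because $S_0+S_1+S_2$ is constant.

By uniqueness, our matrices are the restriction to the curve of the solution of (\ref{schl}) with the same values at one point. That solution is holomorphic at this point, so the curve is not contained in its polar set. For complex $\psi\notin\psi_0+\frac\pi m\mathbb Z$ the points $0,\tau_1,\tau_2$ are distinct, and Malgrange's theorem gives the extension.
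\end{proof}

\begin{rmk}
The conclusion holds also for any $u$ such that $\hat E+W$, with $W$ as in Section VI, has a symmetry not commuting with $\hat L$. Indeed, the second half of the proof of Proposition \ref{radial} applies with $\partial_r$ in place of $p_r$, and yields (a). One only needs to know that a symmetry of $\hat E$ of weight $q$ commuting with $\hat L$ equals $C\hat E^{q/2}$, where $C$ is an operator in $\psi$ commuting with $\hat L$. For $q=0$ this was shown in the step (a)$\Rightarrow$(b). For $q>0$ the remainder considered there maps $\mathcal S_s$ into $\mathcal S_s\cap\mathcal S_{s-q}$, so it vanishes, a factor $\hat E$ splits off, and induction applies.
\end{rmk}

Thus, whatever the order of the symmetry, the only singularities of $u$ that move with the Cauchy data of Remark \ref{cauchy} are poles. The conjecture of \cite{EWY} is worded in terms of the Painlev\'e test. Theorem \ref{painleve} establishes for the potential the global property that the test is designed to detect.

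\paragraph*{VIII. CONCLUSION\\}

A nonzero analytic three-body interaction on the line, homogeneous of degree $-2$, has five independent polynomial first integrals exactly when it satisfies (\ref{adm}). This answers the question left open in \cite{CDR}. The fifth integral is obtained from (\ref{I}) and its least degree is $m+n-1$, or $m+n-2$ when $m$ and $n$ are even. The same angular functions give all the planar superintegrable systems with an oscillator or Kepler radial term. The quantum potentials with an additional symmetry are characterized by (\ref{neumann}) and have the Painlev\'e property. We have not determined the least order of the quantum symmetry, nor studied boundary conditions and spectra. First integrals that are not polynomial in the momenta, and the Painlev\'e conjecture for other separable coordinates, are also outside the results proved here.

\end{document}
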